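\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\Xfin}{X^{\mathrm{fin}}}
\newcommand{\metr}{\|\ \|}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
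\newtheorem{assumption}[theo]{Assumption}
\newtheorem{art}[theo]{}

\title[The optimal H\"older exponent]
{The Optimal H\"older Exponent for Non-Archimedean Monge--Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ over a non-trivially
valued non-archimedean field. Consider a probability measure which has an
$L^p$ density with respect to a Monge--Amp\`ere measure of $\alpha$-H\"older
semipositive metrics. We show that on every ample line bundle the associated
Monge--Amp\`ere equation has a solution which is H\"older continuous with any
exponent less than $\alpha/(nq)$, where $1/p+1/q=1$. A toric example shows that
this bound is optimal for all $n$, $\alpha$ and $p$. We also prove Zhang's
conjecture on continuous solutions for all metrics whose modulus of continuity
is $O((\log|\log r|)^{-n-\varepsilon})$. The results hold in all
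characteristics and do not use resolution of singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Monge--Amp\`ere equation on a compact K\"ahler manifold of
dimension $n$ for a measure with density in $L^p$, where $p>1$, and let $q$ be
the conjugate exponent. Ko{\l}odziej \cite{Ko98,Ko08} proved that the solution
is H\"older continuous. Every exponent less than $2/(nq+1)$ is obtained in
\cite{DDG}, while the examples in \cite{Pl05,GKZ} rule out exponents larger
than $2/(nq)$. In this paper we determine the optimal exponent in the
non-archimedean form of this problem.

Let $K$ be a field which is complete for a non-trivial non-archimedean absolute
value. Let $X$ be a smooth, geometrically integral projective variety of
dimension $n\geq1$ over $K$, with Berkovich analytification $\Xan$. For an
ample line bundle $L$ and a Radon probability measure $\mu$ on $\Xan$, the
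\emph{Monge--Amp\`ere equation} is
\begin{equation}\label{MA equation}
c_1(L,\metr)^{\wedge n}=\deg_L(X)\,\mu .
\end{equation}
The unknown is a continuous semipositive metric in the sense of Zhang
\cite{Zh95}, and the left hand side is the measure of Chambert-Loir \cite{CL06}.
Solutions are unique up to scaling by Yuan and Zhang \cite{YZ17}. Boucksom,
Favre and Jonsson \cite{BFJ} introduced the variational method for
\eqref{MA equation} and used it for measures supported on a skeleton in residue
characteristic zero.

Many measures of arithmetic interest, such as the canonical measures of
polarized dynamical systems, are in general not supported on a skeleton. They
come from metrics which are H\"older continuous for the chordal distance. Given
a modulus of continuity $\varpi$ (see \ref{moduli}), we say that a positive
Radon measure is \emph{of class $\varpi$} if it is dominated by a finite sum of
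measures
\[
c_1(L_1,\metr_1)\wedge\dots\wedge c_1(L_n,\metr_n),
\]
where the $L_i$ are ample and the $\metr_i$ are continuous semipositive metrics
with modulus $\varpi$. For discretely valued $K$, Zhang
\cite[Thm.~B]{Zh26} has recently shown that \eqref{MA equation} has a H\"older
continuous solution if and only if $\mu$ is of class $r^\alpha$ for some
$\alpha>0$. This raises the question of how much of the exponent $\alpha$
survives in the solution. Our main result gives the answer. It also allows
unbounded densities and non-discrete valuations.

\begin{theo}\label{main holder}
Let $\alpha>0$, $1<p\leq\infty$ and $1/p+1/q=1$. Let $\sigma$ be a measure of
class $r^\alpha$ and let $\mu=f\sigma$ be a probability measure with
$f\in L^p(\sigma)$. Then for every ample line bundle $L$, equation
\eqref{MA equation} has a continuous semipositive solution with modulus
\[
r^{\alpha/(nq)}\,|\log r| .
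\]
In particular, the solution is $\beta$-H\"older continuous for every
$\beta<\alpha/(nq)$.
\end{theo}

Note that exponents larger than one are meaningful in ultrametric spaces. The
next statement, proved in the Appendix, shows that $\alpha/(nq)$ is the optimal
exponent.

\begin{prop}\label{sharpness}
Let $K$ be discretely valued and let $n$, $\alpha$, $p$, $q$ be as above. On
$X=(\Pbb^1_K)^n$ with $L=\Ocal(1,\dots,1)$, there is a measure $\mu$ as in
Theorem \ref{main holder} for which the solution of \eqref{MA equation} is not
$\beta$-H\"older continuous for any $\beta>\alpha/(nq)$.
\end{prop}

Zhang conjectures in \cite[Conj.~3.2.1]{Zh26} that his theorem remains true
with ``continuous'' in place of ``H\"older continuous'', both for the data and
for the solution. We prove this under a weak condition on the modulus, which
Ko{\l}odziej and Nguyen \cite{KN20} found for the complex Dirichlet problem.

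\begin{theo}\label{main dini}
Let $\mu$ be a probability measure of class $\varpi$, where
\begin{equation}\label{dini}
\int_0 \varpi(r)^{1/n}\,\frac{dr}{r|\log r|}<\infty .
\end{equation}
Then \eqref{MA equation} has a continuous semipositive solution for every ample
line bundle $L$.
\end{theo}

Condition \eqref{dini} holds for $\varpi(r)=(\log|\log r|)^{-n-\varepsilon}$.
We make no claim about continuous metrics which violate \eqref{dini}. We also
do not decide whether the logarithm in Theorem \ref{main holder} is needed.

We now describe the proofs. Section \ref{section setup} collects the required
pluripotential theory, most of which is taken from Boucksom and Jonsson
\cite{BJ25}. In Sections \ref{section balls} and \ref{section regularization},
we regularize a plurisubharmonic function by taking suprema over small balls.
Zhang \cite[\S3.2]{Zh26} also regularizes by means of Taylor coefficients of
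sections, and he applies the energy estimates of \cite{BJ25} to the Gauss
points of small balls. We use both devices. In addition, we need a
regularization with a prescribed loss of positivity. This is provided by a
non-archimedean version of the Legendre transform of Kiselman \cite{Ki78} and
Demailly \cite{De94}, which plays the same role here as in \cite{DDG}.

The step which gives the optimal exponent is in Section \ref{section masses}.
Let $\varphi_r$ be the regularization of the solution $\varphi$ at scale $r$.
The usual argument bounds an integral of $\varphi_r-\varphi$ and then applies a
stability estimate. This is the source of the denominator $nq+1$. We do not
estimate such an integral. As in the work of Nguyen \cite{Ng20} on
subsolutions, we approximate the given metrics up to an error $O(\varpi(r))$.
We arrange that the Monge--Amp\`ere measure of the approximation lives on
points where $\varphi_r=\varphi$ holds exactly. The comparison principle then
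shows that the mass of $\{\varphi_r-\varphi>s\}$ is halved whenever $s$ grows
by a fixed multiple of $\varpi(r)^{1/(nq)}$, until it has dropped to
$\varpi(r)^{1/q}$. An iteration in the manner of \cite{Ko98} disposes of the
remaining mass. We carry this out for maximizing sequences, so that Section
\ref{section equation} yields existence and regularity at the same time.

\addtocontents{toc}{\protect\setcounter{tocdepth}{0}}
\section*{Notations and conventions}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

The field $K$ and the variety $X$ are as above. We write $K^\circ$ for the
valuation ring and $\tilde K$ for the residue field. Vectors are given the
maximum norm. A \emph{form} is a homogeneous polynomial over $K$. All measures
are Radon measures. The letter $C$ denotes positive constants which may change
from line to line.

\section{Semipositive metrics, moduli of continuity, and energy}
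\label{section setup}

\begin{art}\label{coordinates}
In \eqref{MA equation} we may replace $L$ by a positive power. So we assume
that $X\subset\Pbb^N_K$ with $N>n$ and $L=\Ocal_X(1)$, and we put
$V\coloneqq\deg_L(X)$. As $K$ is infinite, we can choose coordinates such that
$z_0,\dots,z_n$ have no common zero on $X$. After multiplying the other
coordinates by a small constant, we have
\begin{equation}\label{projection norm}
\max_{i\leq N}|z_i|=\max_{i\leq n}|z_i|\quad\text{on }\Xan .
\end{equation}
Let $R$ be the homogeneous coordinate ring and let $\hat X=\Spec R$ be the
affine cone. We fix a complete algebraically closed extension $\Omega$ of $K$
so large that every point of $(\Abb^{N+1}_K)^{\an}$ comes from an
$\Omega$-point. In particular, $|\Omega^\times|=\R_{>0}$. The set
\[
\Sigma\coloneqq\{x\in\hat X(\Omega)\mid\|x\|=1\}
\]
maps onto $\Xan$, and we view functions on $\Xan$ as functions on $\Sigma$. For
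a form $P$, the function $|P|$ on $\Sigma$ comes from a continuous function on
$\Xan$. For $x\in\Sigma$ and $r<1$, we put
$B(x,r)\coloneqq\{y\in\hat X(\Omega)\mid\|y-x\|\leq r\}\subset\Sigma$.
\end{art}

\begin{art}\label{FS}
A \emph{Fubini--Study function} is a function
\begin{equation}\label{FS function}
u=\frac1m\log\max_l|P_l|,
\end{equation}
where the $P_l$ are finitely many forms of degree $m\geq1$ without common zero
on $X$. Let $\Pcal$ be the closure of the set of these functions in
$C^0(\Xan)$. If $\metr_0$ is the standard metric of $\Ocal(1)$, then
$u\mapsto e^{-u}\metr_0$ is a bijection from $\Pcal$ onto the set of continuous
semipositive metrics on $L$ \cite[Thm.~7.8]{BE21}. The set $\Pcal$ is convex,
contains $0$, and is stable under maxima and under addition of constants. It
contains $m^{-1}\max_l(\log|P_l|+c_l)$ for all real numbers $c_l$. For $a,b>0$
we have $a\Pcal+b\Pcal\subset(a+b)\Pcal$, and $a\Pcal$ increases with $a$.
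\end{art}

\begin{art}\label{moduli}
The \emph{chordal distance} of $x,y\in\Sigma$ is
$\rho(x,y)=\max_{i,j}|x_iy_j-x_jy_i|$. We have $\rho(x,y)\leq\|x-y\|$, with
equality after multiplying $y$ by a suitable scalar of absolute value one. A
\emph{modulus} is a continuous, strictly increasing function $\varpi$ on some
interval $[0,r_0]$ with $\varpi(0)=0$. We say that $g\in C^0(\Xan)$ \emph{has
modulus $\varpi$} if there is a constant $C$ with
\[
|g(x)-g(y)|\leq C\varpi(C\rho(x,y))
\]
whenever $\rho(x,y)$ is small enough. Both sides are continuous functions on an
open subset of $(X\times X)^{\an}$. Hence it suffices to test the inequality on
points over the completed algebraic closure of $K$, as is done in \cite{Zh26}.

A metric has modulus $\varpi$ if the logarithm of its quotient by a model
metric does. This is independent of the model metric, because every model
function is constant on all balls of some fixed radius. It is independent of
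the embedding, because morphisms of projective varieties are Lipschitz for the
chordal distances. For $\varpi(r)=r^\alpha$ we speak of
\emph{$\alpha$-H\"older} metrics.
\end{art}

\begin{art}\label{measures}
For $u_1,\dots,u_n\in\Pcal$, let $\MA(u_1,\dots,u_n)$ be the mixed
Monge--Amp\`ere measure of the corresponding metrics, divided by $V$. We write
$\MA(u)=\MA(u,\dots,u)$. We refer to \cite{CL06}, \cite{CD12} and
\cite[\S8]{BE21} for the following facts. The measure $\MA(u_1,\dots,u_n)$ is a
probability measure. It is symmetric, affine in each argument, and weakly
continuous under uniform convergence. Its restriction to an open set depends
only on the restrictions of the $u_i$ to this set. Integration by parts gives
\begin{equation}\label{CLN}
\Bigl|\int(w-w')\bigl(\MA(g)-\MA(h)\bigr)\Bigr|\leq2n\sup|g-h|
\qquad(w,w',g,h\in\Pcal).
\end{equation}

If $u$ is given by \eqref{FS function}, then the $P_l$ define a finite morphism
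to a projective space, and $\MA(u)$ has finite support. A point $x$ lies in the
support if and only if the residues at $x$ of the functions $P_l/P_{l_0}$
generate a field of transcendence degree $n$ over $\tilde K$, where $l_0$ is
chosen with $|P_{l_0}(x)|$ maximal.

For $u,v\in\Pcal$ and $\Theta\in\Pcal^{n-1}$, we have the \emph{comparison
principle}
\begin{equation}\label{comparison}
\MA(v,\Theta)(\{u<v\})\leq\MA(u,\Theta)(\{u<v\}).
\end{equation}
Indeed, the probability measure $\MA(\max(u,v-\varepsilon),\Theta)$ agrees with
$\MA(v,\Theta)$ on $\{u<v-\varepsilon\}$ and with $\MA(u,\Theta)$ on
$\{u>v-\varepsilon\}$. This gives
$\MA(v,\Theta)(\{u<v-\varepsilon\})\leq\MA(u,\Theta)(\{u\leq v-\varepsilon\})$,
and we let $\varepsilon\to0$.
\end{art}

\begin{art}\label{energy}
The \emph{energy} of $u\in\Pcal$ is
\[
E(u)\coloneqq\frac1{n+1}\sum_{j=0}^n\int u\,
\MA(\underbrace{u,\dots,u}_{j},0,\dots,0).
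\]
It is increasing, and it satisfies $E(u+c)=E(u)+c$ for $c\in\R$ as well as
$E(w)-E(u)\leq\int(w-u)\MA(u)$. The \emph{energy} of a probability measure
$\mu$ is
\[
J(\mu)\coloneqq\sup_{u\in\Pcal}\Bigl(E(u)-\int u\,d\mu\Bigr).
\]
If $J(\mu)<\infty$, a \emph{maximizing sequence} for $\mu$ is a sequence
$(u_i)$ with $E(u_i)-\int u_i\,d\mu\to J(\mu)$, where each $u_i$ is a
Fubini--Study function plus a constant and $\sup u_i=0$. Such sequences exist
by the definition of $\Pcal$.
\end{art}

\begin{theo}[Boucksom--Jonsson]\label{BJ}
The following properties hold.
\begin{enumerate}
\item There is a constant $C$ with $\int w\MA(0)\geq\sup w-C$ for all
$w\in\Pcal$.
\item For $\chi\in C^0(\Xan)$ and $\varepsilon>0$, there is $w\in\Pcal$ with
$\inf\chi-1\leq w\leq\chi$ and $\int(\chi-w)\MA(w)\leq\varepsilon$.
\item Let $J(\mu)<\infty$ and let $(u_i)$ be a maximizing sequence for $\mu$.
Then $E(u_i)$ is bounded. For each $A>0$, we have
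$\int w\MA(u_i)\to\int w\,d\mu$ uniformly for all $w\in\Pcal$ with
$\sup w-E(w)\leq A$. In particular, $\MA(u_i)\to\mu$ weakly.
\item In the situation of {\rm(iii)}, we have
$\int(u_i-u_l)\,d(\sigma-\sigma')\to0$ for $i,l\to\infty$, uniformly for all
probability measures $\sigma,\sigma'$ of energy at most $A$.
\end{enumerate}
\end{theo}

\begin{proof}
Property (i) is the submean value property of \cite[\S1]{BJ25}, which holds as
$X$ is irreducible. Property (ii) follows by uniform approximation of $\chi$
from the orthogonality property for model functions. The latter holds over
every non-archimedean field by \cite[Example~2.20]{BJ25}, which rests on
\cite{BE21,BGM}. By \cite[Thm.~A and \S2]{BJ25}, the measures of finite energy
carry a quasi-metric $\delta$ for which $\MA(u_i)$ converges to $\mu$. The
H\"older estimate \cite[Thm.~2.24]{BJ25} bounds
$|\int(w-w')\,d(\sigma-\sigma')|$ by a constant times a product of positive
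powers of $\delta(\MA(w),\MA(w'))$ and $\delta(\sigma,\sigma')$, as long as the
four measures have bounded energy. By (i) and \cite[\S\S1--2]{BJ25}, the energy
of $\MA(w)$ is bounded if and only if $\sup w-E(w)$ is. This gives (iii) and
(iv).
\end{proof}

\section{Lower bounds on balls}\label{section balls}

\begin{defi}\label{depth}
The \emph{depth} of $x\in\Xan$ is
$\sup_{w\in\Pcal}(\sup w-w(x))\in[0,\infty]$. We denote by $\Xfin$ the set of
points of finite depth.
\end{defi}

Since $E(w)\leq\sup w$, the energy of the Dirac measure at $x$ is at most the
depth of $x$. For $g\in\Pcal$, Theorem \ref{BJ}(i) and \eqref{CLN} give
\begin{equation}\label{L1 bound}
\int(\sup w-w)\MA(g)\leq C+2n\sup|g|\qquad(w\in\Pcal).
\end{equation}
Hence every atom of $\MA(g)$ has finite depth.

\begin{prop}\label{ball bound}
There is a constant $C$ such that
\[
\sup_{B(x,r)}w\geq\sup w-C|\log r|
\]
for all $w\in\Pcal$, $x\in\Sigma$ and $0<r\leq1/2$.
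\end{prop}

\begin{proof}
It suffices to prove $\sup_{B(x,r)}|P|\geq r^{Cm}\sup_\Sigma|P|$ for every form
$P$ of degree $m$. The ring $R$ is finite of generic degree $V$ over
$R_0=K[z_0,\dots,z_n]$. Let $\pi\colon\hat X\to\Abb^{n+1}$ be the projection.
It preserves norms by \eqref{projection norm}. As $R_0$ is normal, we have a
norm map $\Nm\colon R\otimes_K\Omega\to R_0\otimes_K\Omega$. For each
$z\in\Omega^{n+1}$ there are points $y_1,\dots,y_V$ of $\pi^{-1}(z)$ with
\begin{equation}\label{norm}
\Nm(Q)(z)=Q(y_1)\cdots Q(y_V)\qquad(Q\in R\otimes_K\Omega),
\end{equation}
and $y_1$ may be prescribed. To see this, write the norm as a product of
conjugates in the integral closure $R'$ of $R_0$ in a normal field extension
containing $R$, and extend $y_1\colon R\to\Omega$ to $R'$.

First let $z$ induce the Gauss norm on $R_0$. By \ref{measures}, the $y_k$ then
lie over atoms of $\MA(0)$, which have finite depth. We use this for the
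functions $\max(m^{-1}\log|P|,-a)\in\Pcal$ and let $a\to\infty$. It follows
that the Gauss norm of $\Nm(P)$ is at least $(e^{-Cm}\sup_\Sigma|P|)^V$.

The polynomial $\Nm(P)$ has degree $mV$. Expanding it at $\pi(x)$, we find a
point $z$ with $\|z-\pi(x)\|\leq r^V$ and
\[
|\Nm(P)(z)|\geq r^{mV^2}\bigl(e^{-Cm}\sup\nolimits_\Sigma|P|\bigr)^V .
\]
Let $y_1,\dots,y_V\in\Sigma$ be associated to this $z$. By \eqref{norm}, each
of them satisfies $|P(y_k)|\geq r^{mV^2}e^{-CmV}\sup_\Sigma|P|$. It remains to
show that one of them lies in $B(x,r)$.

The residue field of $\Omega$ is infinite. So there is a linear form $\ell$
over the valuation ring of $\Omega$ with $|\ell(x-y_k)|=\|x-y_k\|$ for all $k$.
By \eqref{norm}, the polynomial $\Nm(\ell(x)-\ell)$ vanishes at $\pi(x)$ and is
bounded by one on the unit polydisc. Its coefficients are therefore integral,
and its value at $z$ has absolute value at most $r^V$. This means that
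$\prod_k\|x-y_k\|\leq r^V$.
\end{proof}

\section{Regularization on smooth varieties}\label{section regularization}

We parametrize small neighbourhoods of $x\in\Sigma$ by power series whose
coefficients are polynomials in $x$. The degrees of these polynomials will
control the loss of positivity.

\begin{art}\label{charts}
Choose finitely many forms of the same degree $d\geq2$, with coefficients in
$K^\circ$, which cut out the scheme $X$. A \emph{chart} $j$ consists of a tuple
$F$ of $N-n$ of these forms and a splitting $z=(z',z'')$ into $n+1$ and $N-n$
coordinates, such that the determinant $\Delta=\Delta_j$ of the matrix
$H=\partial F/\partial z''$ is not identically zero on $X$. Since $X$ is
smooth, the $\Delta_j$ have no common zero on $X$. By compactness of $\Xan$,
there is $0<c<1$ with
\[
c\leq\max_j|\Delta_j(x)|\leq1\qquad(x\in\Sigma).
\]
All $\Delta_j$ have the same degree. We put
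$\kappa\coloneqq2\deg\Delta_j-1\geq1$.

Fix a chart $j$. Taylor's formula gives
\begin{equation}\label{taylor}
F(z'+\Delta^2\tau,\,z''+\Delta\eta)=F(z)+\Delta H\eta+\Delta^2G(z,\tau,\eta).
\end{equation}
Here $G$ is a tuple of polynomials over $K^\circ$, and each monomial of $G$
involves some $\tau_i$ or has degree at least two in $\eta$. Let $\adj(H)$ be
the adjugate matrix. By iteration, the equation
\begin{equation}\label{fixed point}
\eta=-\adj(H)\,G(z,\tau,\eta)
\end{equation}
has a unique solution $\eta(z,\tau)$ in $K^\circ[z][[\tau]]^{N-n}$ with
$\eta(z,0)=0$. We set
\[
s_j(z,\tau)\coloneqq(z'+\Delta^2\tau,\,z''+\Delta\eta(z,\tau)),\qquad
P(s_j(z,\tau))=\sum_{\gamma\in\N^{n+1}}(\partial_{j,\gamma}P)(z)\,\tau^\gamma
\]
for any polynomial $P$. Equation \eqref{fixed point} is homogeneous if $z$,
$\tau$ and $\eta$ have the weights $1$, $-\kappa$ and $1-\deg\Delta$. Hence,
for a form $P$ of degree $m$, the polynomial $\partial_{j,\gamma}P$ is a form
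of degree $m+\kappa|\gamma|$. Its Gauss norm is at most that of $P$.

By \eqref{taylor} we have $F(s_j(z,\tau))=F(z)$. Near a point of $\hat X$ with
$\Delta\neq0$, the scheme $\{F=0\}$ is smooth of dimension $n+1$ and so agrees
with $\hat X$. Such points are dense in $\hat X$. We conclude that the
$\partial_{j,\gamma}$ preserve the ideal of $\hat X$. For $x\in\Sigma$ and
$0\leq r<1$, we may therefore define subsets of $\Sigma$ by
\[
S_j(x,r)\coloneqq\{s_j(x,\tau)\mid\tau\in\Omega^{n+1},\ \|\tau\|\leq r\},
\qquad S(x,r)\coloneqq\bigcup_jS_j(x,r).
\]
We call the chart $j$ \emph{good at $x$} if $|\Delta_j(x)|>c^2$.
\end{art}

\begin{lemma}\label{neighbourhoods}
Let $x\in\Sigma$ and $0<r<1$.
\begin{enumerate}
\item We have $B(x,c^2r)\subset S(x,r)\subset B(x,r)$.
\item The set $S(x,r)$ is the union of the $S_j(x,r)$ for the charts $j$ which
are good at $x$. Each of these contains $B(x,c^4r)$.
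\item We have $S(y,r)=S(x,r)$ for all $y\in B(x,c^4r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $a=|\Delta_j(x)|$, we claim that
\begin{equation}\label{box}
S_j(x,r)=\{y\in\hat X(\Omega)\mid\|y'-x'\|\leq a^2r,\ \|y''-x''\|\leq ar\}.
\end{equation}
This is trivial for $a=0$, and the inclusion $\subset$ is clear. If $a\neq0$
and $y$ is in the right hand side, write $y=x+(\Delta^2\tau,\Delta\eta)$ with
$\|\tau\|,\|\eta\|\leq r$. Then $F(y)=F(x)=0$ and \eqref{taylor} imply
\eqref{fixed point}. The right hand side of \eqref{fixed point} is a
contraction of the ball $\|\eta\|\leq r$. So $\eta=\eta(x,\tau)$, which proves
the claim.

It follows that $B(x,a^2r)\subset S_j(x,r)\subset B(x,ar)$. Some chart has
$a\geq c$, and its set contains the sets of all charts with $a\leq c^2$. This
gives (i) and (ii). In (iii) we have $|\Delta_j(y)-\Delta_j(x)|<c^2$. Hence the
same charts are good at $x$ and at $y$, with the same values of $a$. As
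$c^4r\leq a^2r$ for these charts, we conclude by \eqref{box} and the
ultrametric inequality.
\end{proof}

\begin{art}\label{sup operator}
For $w\in\Pcal$ and $0<r<1$, we define
\[
N_rw(x)\coloneqq\sup_{S(x,r)}w .
\]
Then $w\leq N_rw$, and $N_rw$ increases with $r$. By Lemma
\ref{neighbourhoods}(iii), the function $N_rw$ is constant on balls of radius
$c^4r$. The multiplicative seminorm
\[
P\longmapsto\sup_{S_j(x,r)}|P|=\max_\gamma|\partial_{j,\gamma}P(x)|\,r^{|\gamma|}
\]
on $R$ defines a point $\zeta_{j,r}(x)\in\Xan$. It depends continuously on
$r\in[0,1)$, and $\zeta_{j,0}(x)$ is the image of $x$. For the Fubini--Study
function \eqref{FS function}, we obtain
\begin{equation}\label{gauss}
N_ru=\max_{l,j,\gamma}u_{l,j,\gamma},\qquad
u_{l,j,\gamma}\coloneqq\frac1m\log|\partial_{j,\gamma}P_l|+\frac{|\gamma|}m\log r .
\end{equation}
The terms with $\gamma=0$ have maximum $u$, and all but finitely many terms are
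everywhere smaller than $\inf u$. So $N_ru$ is a continuous function on $\Xan$.
By uniform approximation, the same holds for all $w\in\Pcal$, and
\begin{equation}\label{gauss points}
N_rw(x)=\max\{w(\zeta_{j,r}(x))\mid j\text{ good at }x\}.
\end{equation}
Proposition \ref{ball bound} and Lemma \ref{neighbourhoods}(ii) show that the
points in \eqref{gauss points} have depth at most $C|\log r|$ for $r\leq1/2$.
In particular, $\Xfin$ is dense in $\Xan$.
\end{art}

Part (ii) of the next result is our substitute for the Kiselman--Legendre
transform.

\begin{prop}\label{kiselman}
Let $u$ be the Fubini--Study function \eqref{FS function}, let $0<r<1/e$ and
let $\nu>0$.
\begin{enumerate}
\item If $N_{er}u-N_ru\leq\nu$ on $\Xan$, then only the terms with
$|\gamma|\leq\nu m$ are needed in \eqref{gauss}, and
$N_ru\in(1+\kappa\nu)\Pcal$.
\item There is $\psi\in(1+\kappa\nu)\Pcal$ with $u\leq\psi\leq N_ru$ such that
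for all $x\in\Xan$ and $A>0$,
\[
\psi(x)\leq u(x)+A\nu\quad\Longrightarrow\quad
N_{e^{-A}r}u(x)\leq u(x)+A\nu .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Multiplying the $P_l$ by the $\kappa|\gamma|$-th powers of all coordinates, we
see that
\begin{equation}\label{term}
\max(u,u_{l,j,\gamma})\in(1+\kappa|\gamma|/m)\Pcal .
\end{equation}
In (i), a term with $|\gamma|>\nu m$ satisfies
$u_{l,j,\gamma}\leq N_{er}u-|\gamma|/m<N_ru$. So (i) follows from \eqref{term}.

For (ii), we put $\lambda_\gamma\coloneqq\nu/\max(\nu,|\gamma|/m)\in(0,1]$ and
\[
\psi\coloneqq\max_{l,j,\gamma}
\bigl((1-\lambda_\gamma)u+\lambda_\gamma\max(u,u_{l,j,\gamma})\bigr).
\]
All but finitely many of these functions are equal to $u$. Clearly
$u\leq\psi\leq N_ru$. Since $\lambda_\gamma|\gamma|/m\leq\nu$, we get
$\psi\in(1+\kappa\nu)\Pcal$ from \eqref{term}. If $\psi(x)\leq u(x)+A\nu$, then
\[
u_{l,j,\gamma}(x)-u(x)\leq A\nu/\lambda_\gamma\leq A\nu+A|\gamma|/m .
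\]
Replacing $r$ by $e^{-A}r$ lowers $u_{l,j,\gamma}$ by $A|\gamma|/m$. This
proves (ii).
\end{proof}

\begin{defi}
A point $x\in\Xan$ is \emph{$r$-thick} if $N_rw(x)=w(x)$ for all $w\in\Pcal$.
\end{defi}

An $r$-thick point is $r'$-thick for all $r'\leq r$. By \ref{sup operator}, its
depth is at most $C|\log r|$ if $r\leq1/2$.

\begin{lemma}\label{thick support}
Let $h$ be a Fubini--Study function which is constant on all balls of radius
$r<1$. Then every point in the support of $\MA(h)$ is $r$-thick.
\end{lemma}

\begin{proof}
Write $h=m^{-1}\log\max_l|P_l|$. Let $x\in\Sigma$ lie over a point of the
support, and assume that $|P_0(x)|$ is maximal. By \ref{measures}, there is a
tuple $\theta$ of $n$ of the functions $P_l/P_0$ which maps $x$ to the Gauss
point of $(\Abb^n_K)^{\an}$. Let $Z$ be the set of all points of
$\{P_0\neq0\}\subset\Xan$ which $\theta$ maps to the Gauss point. These are the
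extensions of the Gauss norm of $K(\theta)$ to its finite extension $K(X)$, so
$Z$ is finite.

Let $y=\zeta_{j,t}(x)$ for a chart $j$ and $0\leq t\leq r$. We have
$|P(y)|\geq|P(x)|$ for all forms $P$. We also have $h(y)=h(x)$, as
$S_j(x,t)\subset B(x,r)$. Therefore
$|P_0(y)|=|P_0(x)|=\max_l|P_l(y)|$. For a polynomial $Q$ in $n$ variables with
Gauss norm $\|Q\|$, it follows that
\[
\|Q\|=|Q(\theta)(x)|\leq|Q(\theta)(y)|\leq\|Q\| .
\]
Thus $y\in Z$. The path $t\mapsto\zeta_{j,t}(x)$ is continuous and stays in a
finite set, so it is constant on $[0,r]$. The claim follows from
\eqref{gauss points}.
\end{proof}

\begin{prop}\label{approximation}
Let $g\in\Pcal$ satisfy $|g(x)-g(y)|\leq\varpi(\|x-y\|)$ whenever $\|x-y\|$ is
small. Put $c_1\coloneqq c^4/3$. There is a constant $C$ such that for every
small $r>0$ there is $h_r\in\Pcal$ with the following properties:
\begin{enumerate}
\item We have $\sup|g-h_r|\leq C\varpi(r)$.
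\item The support of $\MA(h_r)$ is a finite set of $c_1r$-thick points. Their
depth is at most $C|\log r|$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a Fubini--Study function $u$ as in \eqref{FS function} with
$|g-u|\leq\varpi(r)$. Choose $r'\in[r/3,r/e]$ such that a positive power of
$r'$ lies in $|K^\times|$. Then
\[
u\leq N_{r'}u\leq N_{er'}u\leq u+3\varpi(r).
\]
By Proposition \ref{kiselman}(i), the function $N_{r'}u$ is the maximum of the
terms with $|\gamma|\leq k\coloneqq\lfloor3\varpi(r)m\rfloor$. We bring the
corresponding forms to the degree $m+\kappa k$ by multiplying with powers of
the coordinates. After raising them to a common power, we can absorb the powers
of $r'$ into their coefficients. Hence
$h_r\coloneqq(1+\kappa k/m)^{-1}N_{r'}u$ is a Fubini--Study function. It
satisfies (i). It is constant on balls of radius $c^4r'\geq c_1r$, so (ii)
follows from Lemma \ref{thick support}.
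\end{proof}

\section{Estimates for maximizing sequences}\label{section masses}

We begin with two consequences of the comparison principle.

\begin{lemma}\label{mixed}
Let $u,v,g,h\in\Pcal$ and put $U(s)\coloneqq\{v-u>s\}$. Let $s\in\R$ and
$0<t\leq\Lambda$, and assume $|g-v|\leq\Lambda$. Then
\begin{equation}\label{capacity}
\MA(g)(U(s+2nt))\leq(\Lambda/t)^n\MA(u)(U(s)).
\end{equation}
If moreover $|h-v|\leq\Lambda$ and $|g-h|\leq\delta$ for some $\delta>0$, then
\begin{equation}\label{perturbation}
\MA(g)(U(s+4nt))\leq\MA(h)(U(s))+n\Lambda^{n-1}\frac{\delta}{t^n}\MA(u)(U(s)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta\in\Pcal^{n-1}$. Put $\lambda=t/\Lambda$. The set
$\{u<(1-\lambda)v+\lambda g-s-t\}$ lies between $U(s+2t)$ and $U(s)$. So
\eqref{comparison} gives
\begin{equation}\label{one slot}
\MA(g,\Theta)(U(s+2t))\leq\frac\Lambda t\MA(u,\Theta)(U(s)).
\end{equation}
Using this $n$ times, we get \eqref{capacity}.

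Now put $\lambda=t/\delta$. The set $\{u+\lambda h<v+\lambda g-s-t\}$ also lies
between $U(s+2t)$ and $U(s)$. We divide both functions by $1+\lambda$ and apply
\eqref{comparison}. This yields
\begin{equation}\label{exchange}
\MA(g,\Theta)(U(s+2t))\leq\MA(h,\Theta)(U(s))+\frac\delta t\MA(u,\Theta)(U(s)).
\end{equation}
We start from $\MA(g)(U(s+4nt))$ and use \eqref{exchange} to replace the $n$
arguments by $h$, one after the other. We are left with $\MA(h)(U(s+2nt))$ and
$n$ error terms. Each error term is at most
$(\delta/t)\MA(u,\Theta)(U(s+2nt))$ for a tuple $\Theta$ with entries $g$ and
$h$. Inequality \eqref{one slot} holds for $h$ as well. Applying it $n-1$ times
to each error term proves \eqref{perturbation}.
\end{proof}

\begin{lemma}\label{test function}
Let $U\subset\Xan$ be an open set which contains a point $x$ of depth at most
$T$. Then there is $w\in\Pcal$ with $-T-2\leq w\leq0$ and $\MA(w)(U)\geq1/2$.
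\end{lemma}

\begin{proof}
Choose a continuous function $\chi$ with values in $[-T-1,0]$ which vanishes
outside $U$ and has $\chi(x)=-T-1$. Let $w$ be given by Theorem \ref{BJ}(ii)
with $\varepsilon=1/2$. Then $\sup w\leq w(x)+T\leq-1$. So $\chi-w\geq1$
outside $U$, and the complement of $U$ has mass at most $1/2$.
\end{proof}

From now on we work in the following situation.

\begin{assumption}\label{assumption}
We are given $g\in\Pcal$ and $\varpi$ as in Proposition \ref{approximation}, a
number $q\geq1$, and a probability measure $\mu$ with
\begin{equation}\label{domination}
\mu(U)\leq C\,\MA(g)(U)^{1/q}
\end{equation}
for all Borel sets $U$. One of the following holds:
\begin{itemize}
\item[(H)] We have $\varpi(r)=Cr^\alpha$ for some $\alpha>0$.
\item[(D)] We have $q=1$, and $\varpi$ satisfies \eqref{dini}.
\end{itemize}
\end{assumption}

\begin{lemma}\label{finite energy}
The integrals $\int(\sup w-w)\,d\mu$ are bounded for $w\in\Pcal$. In
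particular, $J(\mu)<\infty$.
\end{lemma}

\begin{proof}
In case (D), this follows from \eqref{L1 bound}. In case (H), let $\sup w=0$
and let $T=C|\log r|$ be the bound for the depth in Proposition
\ref{approximation}(ii). The function $\max(w,-T)-w$ vanishes on the support of
$\MA(h_r)$. By \eqref{CLN},
\[
\MA(g)(\{w<-T-1\})\leq\int(\max(w,-T)-w)\MA(g)\leq Cr^\alpha .
\]
By \eqref{domination}, the mass $\mu(\{w<-T-1\})$ decays exponentially in $T$,
uniformly in $w$.
\end{proof}

\begin{art}\label{distribution}
We fix a maximizing sequence $(u_i)$ for $\mu$. After adding a constant to $g$,
we may assume $1-\Lambda\leq g\leq-1$ for some $\Lambda\geq2$. Then
$-\Lambda\leq h_r\leq0$ for small $r$. Let $(v_i)$ be any sequence in $\Pcal$
with $-\Lambda\leq v_i\leq0$. For $s\geq0$ we put
\[
U_i(s)\coloneqq\{v_i-u_i>s\},\qquad
M(s)\coloneqq\limsup_{i\to\infty}\mu(U_i(s)).
\]
The function $M$ is non-increasing and at most one. The constants in the rest
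of this section may depend on $\Lambda$, but not on the sequence $(v_i)$.
\end{art}

\begin{lemma}\label{recursion}
Let $s\geq0$ and $0<t\leq1$.
\begin{enumerate}
\item If $2M(s)<t^n(T+\Lambda+2)^{-n}$, then for all large $i$ the set
$U_i(s+(2n+1)t)$ contains no point of depth at most $T$.
\item Let $r$ be small, and assume that $\MA(h_r)(U_i(s))=0$ for all large $i$.
Then
\[
M(s+(4n+1)t)\leq C_1\bigl(\varpi(r)\,t^{-n}M(s)\bigr)^{1/q}
\]
with a constant $C_1$ independent of $r$, $s$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
t^{-1}\bigl(\max(u_i,v_i-s)-\max(u_i,v_i-s-t)\bigr)
\]
has values in $[0,1]$. It is one on $U_i(s+t)$ and zero outside $U_i(s)$. Both
maxima belong to $\Pcal$ and lie between $u_i$ and $0$, so their energies are
bounded. Theorem \ref{BJ}(iii) gives
\begin{equation}\label{almost equation}
\limsup_{i\to\infty}\MA(u_i)(U_i(s+t))\leq M(s).
\end{equation}

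Suppose that $U_i(s+(2n+1)t)$ contains a point of depth at most $T$. We apply
\eqref{capacity} to the function $w$ which Lemma \ref{test function} provides
for this open set. We get
\[
\tfrac12\leq(T+\Lambda+2)^nt^{-n}\MA(u_i)(U_i(s+t)).
\]
Under the hypothesis of (i), this contradicts \eqref{almost equation} for large
$i$.

For (ii), we apply \eqref{perturbation} at the level $s+t$ with $h=h_r$ and
$\delta=C\varpi(r)$. The first term on the right vanishes for large $i$. The
claim follows from \eqref{almost equation} and \eqref{domination}.
\end{proof}

\begin{prop}\label{stability}
There are $k_0\in\N$ and positive numbers $\varepsilon_k\to0$ with the
following property. If $M(s)\leq2^{-k}$ for some $s\geq0$ and $k\geq k_0$, then
\[
\limsup_{i\to\infty}\,(v_i-u_i)(x)\leq s+\varepsilon_k
\qquad\text{for all }x\in\Xfin .
\]
In case {\rm(H)}, we can take $\varepsilon_k=Ck\,2^{-k/n}$.
\end{prop}

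\begin{proof}
With a large constant $C_2$, we put
\begin{align*}
r_k&=2^{-kq/\alpha},& t_k&=C_2\,k\,2^{-k/n}&&\text{in case (H)},\\
r_k&=\exp(-2^{k/(2n)}),& t_k&=C_2\bigl(2^{-k/(2n)}+\varpi(r_k)^{1/n}\bigr)
&&\text{in case (D)}.
\end{align*}
The series $\sum t_k$ converges. In case (D) this is condition \eqref{dini},
written in the variable $\log|\log r|$. Let $T_k=C|\log r_k|$ be the bound for
the depth on the support of $\MA(h_{r_k})$. We choose first $C_2$ and then
$k_0$ so large that, for all $k\geq k_0$, the number $r_k$ is small,
$t_k\leq1$, and
\[
2^{1-k}<t_k^n(T_k+\Lambda+2)^{-n},\qquad
C_1\bigl(\varpi(r_k)\,t_k^{-n}2^{-k}\bigr)^{1/q}\leq2^{-k-1}.
\]

Assume $M(s)\leq2^{-k}$. By Lemma \ref{recursion}(i), the set
$U_i(s+(2n+1)t_k)$ misses the support of $\MA(h_{r_k})$ for large $i$. Then
Lemma \ref{recursion}(ii) gives $M(s+(6n+2)t_k)\leq2^{-k-1}$. By induction, we
get $M(s+\varepsilon_k)=0$ for
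\[
\varepsilon_k\coloneqq(6n+2)\sum_{l\geq k}t_l .
\]
In case (H), this sum is at most $Ck\,2^{-k/n}$. Finally, we apply Lemma
\ref{recursion}(i) at the level $s+\varepsilon_k$, with $T$ the depth of $x$
and with $t$ arbitrarily small.
\end{proof}

\section{The Monge--Amp\`ere equation}\label{section equation}

\begin{theo}\label{general}
Under Assumption \ref{assumption}, there is $\varphi\in\Pcal$ with
$\MA(\varphi)=\mu$, and $\varphi$ is unique up to an additive constant. In case
{\rm(H)}, the function $\varphi$ has modulus $r^{\alpha/(nq)}|\log r|$.
\end{theo}

\begin{proof}
We keep the maximizing sequence $(u_i)$ from \ref{distribution}.

\emph{Step 1: The limit on points of finite depth.}
Fix $x_0\in\Xfin$. The numbers $u_i(x_0)$ are bounded, and we pass to a
subsequence for which they converge. We apply Theorem \ref{BJ}(iv) to the Dirac
measures at $x$ and $x_0$. It shows that $u_i$ converges to a function
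$\varphi$ on $\Xfin$, uniformly on every set of bounded depth.

For $v_i=0$, Lemma \ref{finite energy} gives $M(s)\leq C/s$. So Proposition
\ref{stability} yields a constant $\Lambda_0>0$ with $\varphi\geq-\Lambda_0$ on
$\Xfin$. We now enlarge $\Lambda$ such that $\Lambda\geq\Lambda_0+1$, and we
use Section \ref{section masses} with this value. Choose Fubini--Study
functions $w_i$ with
\[
-\Lambda\leq w_i\leq0,\qquad\sup|w_i-\max(u_i,-\Lambda_0)|\to0 .
\]
They also converge to $\varphi$ uniformly on every set of bounded depth. Let
$0<r\leq1/2$. By \eqref{gauss points}, the functions $N_rw_i$ converge
uniformly on $\Xan$ to a continuous function $\varphi_r$. It is constant on
balls of radius $c^4r$ and increases with $r$. On $\Xfin$ we have
$\varphi\leq\varphi_r$.

\emph{Step 2: The main estimate.}
For small $r>0$ we define
\begin{gather*}
a\coloneqq\varpi(r)^{1/q},\qquad t\coloneqq\bigl((2C_1)^qa\bigr)^{1/n},\qquad
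k\coloneqq\lfloor\log_2(1/a)\rfloor,\\
\nu=\nu(r)\coloneqq(4n+1)kt+\varepsilon_k .
\end{gather*}
Then $\nu(r)\to0$ for $r\to0$. In case (H), we have
\begin{equation}\label{rate}
\nu(r)\leq Cr^{\alpha/(nq)}|\log r| .
\end{equation}
We take $r$ so small that $t\leq1$ and $k\geq k_0$. With
$A\coloneqq\kappa\Lambda+3$ and $c_2\coloneqq e^{-A}c_1$, we claim that
\begin{equation}\label{main estimate}
\varphi_{c_2r}\leq\varphi+A\nu(r)\quad\text{on }\Xfin .
\end{equation}

Let $\psi_i$ be the function which Proposition \ref{kiselman}(ii) associates to
$w_i$, the radius $c_1r$ and the number $\nu$. We put
$v_i\coloneqq(1+\kappa\nu)^{-1}\psi_i\in\Pcal$. As $-\Lambda\leq\psi_i\leq0$,
we have
\[
-\Lambda\leq v_i\leq0,\qquad\psi_i\leq v_i\leq\psi_i+\kappa\Lambda\nu .
\]
We use the notation of \ref{distribution} for this sequence $(v_i)$. The
support of $\MA(h_r)$ is a finite set of $c_1r$-thick points. At these points
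we have $\psi_i=w_i$ and $w_i-u_i\to0$. Hence, with
$s_0\coloneqq(\kappa\Lambda+1)\nu$, the set $U_i(s_0)$ misses this support for
large $i$. So Lemma \ref{recursion}(ii) applies, with the same $r$, at every
level $s\geq s_0$. By our choice of $t$, it reads
\[
M(s+(4n+1)t)\leq\tfrac12\,a^{1-1/q}M(s)^{1/q}\leq\tfrac12\max(a,M(s)).
\]
We have $M(s_0)\leq1$ and $a\leq2^{-k}$. After $k$ steps we obtain
$M(s_0+(4n+1)kt)\leq2^{-k}$. For $x\in\Xfin$, Proposition \ref{stability} now
gives
\[
\limsup_{i\to\infty}\,(\psi_i-w_i)(x)\leq\limsup_{i\to\infty}\,(v_i-u_i)(x)
\leq s_0+\nu<A\nu .
\]
By Proposition \ref{kiselman}(ii), we get $N_{c_2r}w_i(x)\leq w_i(x)+A\nu$ for
large $i$. This proves \eqref{main estimate}.

\emph{Step 3: Continuity and semipositivity.}
For $0<r'\leq c_2r$, it follows from \eqref{main estimate} that
\[
0\leq\varphi_{c_2r}-\varphi_{r'}\leq A\nu(r)
\]
on the dense subset $\Xfin$, and hence on $\Xan$. So the $\varphi_r$ converge
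uniformly for $r\to0$. The limit is a continuous extension of $\varphi$ to
$\Xan$, which we denote again by $\varphi$. It satisfies
$0\leq\varphi_{c_2r}-\varphi\leq A\nu(r)$, and therefore
\[
|\varphi(x)-\varphi(y)|\leq A\nu(r)\quad\text{if }\|x-y\|\leq c^4c_2r .
\]
By \eqref{rate}, this is the required modulus in case (H).

Let $\varepsilon>0$. For small $r$ we have
$\sup(\varphi_{er}-\varphi_r)<\varepsilon$, and so
$N_{er}w_i-N_rw_i\leq\varepsilon$ for large $i$. Proposition \ref{kiselman}(i)
shows that $N_rw_i$ lies in the closed set $(1+\kappa\varepsilon)\Pcal$. Hence
so do $\varphi_r$ and $\varphi$. Letting $\varepsilon\to0$, we get
$\varphi\in\Pcal$.

\emph{Step 4: The equation.}
We have $u_i\leq N_rw_i+o(1)$ uniformly on $\Xan$. Given $\varepsilon>0$, it
follows that $u_i\leq\varphi+\varepsilon$ for large $i$. Thus
$\limsup E(u_i)\leq E(\varphi)$. By Theorem \ref{BJ}(iii), there is an index
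$l$ with
\[
\Bigl|\int(u_i-\varphi)\,d\mu-\int(u_i-\varphi)\MA(u_l)\Bigr|\leq\varepsilon
\qquad\text{for all }i .
\]
The second integral tends to zero for $i\to\infty$, because $\MA(u_l)$ has
finite support in $\Xfin$. So $\int u_i\,d\mu\to\int\varphi\,d\mu$, and we
conclude that $E(\varphi)-\int\varphi\,d\mu=J(\mu)$. Consequently, any sequence
of Fubini--Study functions converging uniformly to $\varphi$ becomes a
maximizing sequence after normalization. Its Monge--Amp\`ere measures converge
to $\MA(\varphi)$, and also to $\mu$ by Theorem \ref{BJ}(iii). Hence
$\MA(\varphi)=\mu$.

If $\varphi'\in\Pcal$ is another solution, then it attains $J(\mu)$ by the
inequality in \ref{energy}. We interlace maximizing sequences which converge
uniformly to $\varphi-\sup\varphi$ and to $\varphi'-\sup\varphi'$. Theorem
\ref{BJ}(iv) shows that $\varphi-\varphi'$ is constant on $\Xfin$, and hence on
$\Xan$.
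\end{proof}

\begin{proof}[Proof of Theorems \ref{main holder} and \ref{main dini}]
Let $\sigma$ be a measure of class $\varpi$, and let $(L_l,\metr_l)$ be the
finitely many metrized line bundles in the dominating sum. Choose $b\geq1$ such
that all $L^{\otimes b}\otimes L_l^{-1}$ are globally generated. We equip these
bundles with the semipositive model metrics given by generating sections. Their
tensor products with the $\metr_l$ are semipositive metrics on $L^{\otimes b}$,
whose $b$-th roots correspond to functions $g_l\in\Pcal$ with modulus $\varpi$.
Let $g$ be the average of the $g_l$. By multilinearity and positivity of mixed
measures, we have $\sigma\leq C\MA(g)$.

We replace $\varpi(r)$ by $C\varpi(Cr)$, so that $g$ satisfies the hypothesis
of Proposition \ref{approximation}. This does not affect condition
\eqref{dini}. In Theorem \ref{main dini} we take $\sigma=\mu$, and we are in
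case (D) of Assumption \ref{assumption}. In Theorem \ref{main holder},
H\"older's inequality gives $\mu(U)\leq\|f\|_{L^p(\sigma)}\,\sigma(U)^{1/q}$,
and we are in case (H). Both results now follow from Theorem \ref{general}.
\end{proof}

\appendix

\section{The exponent in the toric case}

Let $K$ be discretely valued, $X=(\Pbb^1_K)^n$ and $L=\Ocal(1,\dots,1)$. We use
affine coordinates $z_1,\dots,z_n$ and put $\xi_i=\log|z_i|$. We identify
$\xi\in\R^n$ with the corresponding monomial point of $\Xan$.

We need the following facts from \cite[\S4.8]{BPS}, stated for convex instead
of concave functions. Let $\Phi^*$ be a continuous convex function on the cube
$[0,1]^n$, and let
\[
\Phi(\xi)=\max_{y\in[0,1]^n}\bigl(\langle y,\xi\rangle-\Phi^*(y)\bigr)
\]
be its Legendre transform. Then $\Phi(\xi)-\sum_i\max(\xi_i,0)$ is the weight of
a continuous semipositive metric on $L$ relative to the standard metric. The
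normalized Monge--Amp\`ere measure of this metric is the real Monge--Amp\`ere
measure of $\Phi$, that is, the image of the Lebesgue measure of the cube under
$\nabla\Phi^*$.

\begin{proof}[Proof of Proposition \ref{sharpness}]
We first define $\sigma$. The function
\[
G(\xi)=(1-e^{-\alpha})\sum_{i=1}^n\sum_{l\geq0}e^{-\alpha l}\max(\xi_i,-l)
\]
defines a continuous semipositive metric on $L$. If $z_i$ moves by at most
$r<1$ inside the unit disc, then $\max(\xi_i,-l)$ changes by at most
$\max(0,l+\log r)$. Outside the unit disc, this function equals
$\max(\xi_i,0)$. Since $\sum_le^{-\alpha l}\max(0,l+\log r)\leq Cr^\alpha$, the
metric is $\alpha$-H\"older. Its normalized Monge--Amp\`ere measure $\sigma$ is
a product measure. At the points
\[
\xi^{(k)}\coloneqq-(k^2,k,\dots,k)\qquad(k\geq0)
\]
it has mass $(1-e^{-\alpha})^na_k$, where
$a_k\coloneqq e^{-\alpha(k^2+(n-1)k)}$.

Next we define the solution. For $k\geq1$, put
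\[
b_k\coloneqq\bigl(2^{-k}a_k^{1/q}\bigr)^{1/n},\qquad
d_k\coloneqq(2k-1,1,\dots,1),
\]
and consider the continuous convex function
\[
\Phi^*(y)\coloneqq\sum_{k\geq1}\max\bigl(0,\,b_k-\langle d_k,y\rangle\bigr)
\]
on the cube $Q_0=[0,1]^n$. The simplices
$Q_k\coloneqq\{y\in Q_0\mid\langle d_k,y\rangle<b_k\}$ decrease with $k$ and
shrink to the origin. In the interior of $Q_k\setminus Q_{k+1}$, the gradient
of $\Phi^*$ is $-(d_1+\dots+d_k)=\xi^{(k)}$. So the metric associated to
$\Phi^*$ solves \eqref{MA equation} for
\[
\mu\coloneqq\sum_{k\geq0}\vol(Q_k\setminus Q_{k+1})\,\delta_{\xi^{(k)}} .
\]
We have $\vol(Q_k)\leq b_k^n$ for $k\geq1$. Hence $\mu=f\sigma$, where $f$ is
supported on the points $\xi^{(k)}$ and
$f(\xi^{(k)})\leq C2^{-k}a_k^{-1/p}$. It follows that $f\in L^p(\sigma)$, also
for $p=\infty$.

Finally, let $k\geq2$ and $y=(b_k/(2k-1),0,\dots,0)$. The affine function
$\sum_{l\leq k}(b_l-\langle d_l,\cdot\rangle)$ is at most $\Phi^*$, with
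equality at $y$. So $y$ is a subgradient of $\Phi$ at $\xi^{(k)}$, and
\[
\Phi\bigl(\xi^{(k)}+(1,0,\dots,0)\bigr)-\Phi(\xi^{(k)})
\geq\frac{b_k}{2k-1}=\exp\Bigl(-\frac{\alpha}{nq}k^2-O(k)\Bigr).
\]
The two arguments of $\Phi$ are the values of $\xi$ at two $\Omega$-points of
the unit polydisc which differ only in the first coordinate. These points have
chordal distance $e^{1-k^2}$. Letting $k\to\infty$, we see that the metric is
not $\beta$-H\"older continuous for any $\beta>\alpha/(nq)$. By uniqueness, the
same is true for every solution.
\end{proof}

\end{document}
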